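\documentclass[11pt,a4paper,reqno]{article}
\usepackage[a4paper,width=140mm,top=25mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathrm P}
\newcommand{\EE}{\mathrm E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of supercritical sharpness\\ on graphs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Contreras, Martineau and Tassion proved that, for supercritical Bernoulli
percolation on a transitive graph of polynomial growth, finite clusters have an
exponential tail in radius and a surface-order tail in volume. We give a short,
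self-contained proof of both bounds. As in the recent proof of Diskin, Easo,
Radhakrishnan, Sudakov and Tassion, the task is to make the infinite cluster touch
a given finite set many times. We replace their exploration of seeds by the choice
of one deterministic set of vertices, which is analysed with the Harris--FKG and
Jensen inequalities.
\end{abstract}

\section{Introduction}

\subsection{General context}

\paragraph{Graphs of polynomial growth}
In this paper, $G=(V,E)$ is an infinite, connected, locally finite and
vertex-transitive graph, $o$ is one of its vertices, and $B_n$ is the ball of
radius $n$ around $o$. The graph has \emph{polynomial growth} when $|B_n|$ is
bounded by a polynomial in $n$. In that case, by
\cite{Gro81,Tro85,Bas72,Gui73}, there are an integer $d$, the \emph{growth
exponent}, and a constant $C$ such that
\begin{equation}\label{eq:growth}
  \forall n\ge1\qquad C^{-1}n^d\le |B_n|\le Cn^d .
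\end{equation}

\paragraph{Percolation}
Under the measure $\PP_p$, whose expectation is written $\EE_p$, the edges of $G$
are independently open with probability $p$ and closed otherwise. Let $C_v$ be the
cluster of $v$, that is, the set of vertices joined to $v$ by an open path. Set
$\theta(p)=\PP_p[|C_o|=\infty]$ and $p_c=\inf\{p:\theta(p)>0\}$.

\paragraph{Supercritical sharpness}
This term refers to the fast decay of the probability that $C_o$ is large but
finite, at every $p>p_c$. On $\mathbb Z^d$ with $d\ge3$, it follows from the slab
theorem of Grimmett and Marstrand \cite{GM90}, by \cite{CCN87,KZ90}. Hermon and
Hutchcroft \cite{HH21} treated nonamenable graphs, and Contreras, Martineau and
Tassion \cite{CMT24} treated graphs of polynomial growth. In 2026, Diskin, Easo,
Radhakrishnan, Sudakov and Tassion \cite{DERST26} found a much shorter argument,
valid on all transitive graphs. Theirs is the simplest previous proof that we know
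of.

\subsection{Main results}

We give a new proof of the two main theorems of \cite{CMT24}. Write
$o\leftrightarrow\partial B_n$ for the event that $C_o$ reaches distance $n$ from
$o$, and $o\nleftrightarrow\infty$ for the event that $C_o$ is finite.

\begin{theorem}\label{thm:radius}
Assume that $G$ has polynomial growth, with exponent $d\ge2$. For each $p>p_c$,
there is $c>0$ such that
\[
  \forall n\ge1\qquad
  \PP_p[o\leftrightarrow\partial B_n,\ o\nleftrightarrow\infty]\le e^{-cn}.
\]
\end{theorem}

\begin{theorem}\label{thm:volume}
Assume that $G$ has polynomial growth, with exponent $d\ge2$. For each $p>p_c$,
there is $c>0$ such that
\[
  \forall n\ge1\qquad
  \PP_p[n\le|C_o|<\infty]\le \exp\big(-cn^{\frac{d-1}{d}}\big).
\]
\end{theorem}

We quote only two results: the Harris--FKG Inequality, and the estimate
\eqref{eq:growth}, which is already needed to define $d$.

\subsection{Comments}

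\paragraph{Previous proofs}
The proof in \cite{CMT24} combines two-arm estimates, two sharp threshold
arguments, several multi-scale inductions and a coarse-graining based on the
connectedness of cutsets. None of these appears below. We do not reprove the local
uniqueness estimate that \cite{CMT24} obtains along the way.

The closest work is \cite{DERST26}. Building on Hutchcroft \cite{Hut23}, its
authors reduce sharpness to the following statement: given a finite set $S$, it is
not too unlikely that the infinite clusters of $V\setminus S$ touch $S$ at many
places. We keep this reduction, which is short. What we replace is the proof of
the statement itself, which is the core of their paper
\cite[Sections 4 and 5]{DERST26}. There, touches are created one at a time, and
each step has to succeed with probability close to $1$. This is arranged by an
adaptive exploration, in finite volume, of three independent configurations. The
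exploration searches for fully open balls midway between $S$ and the explored
region, avoids the places where earlier searches failed, and sprinkles in order to
cross edges already revealed to be closed.

\paragraph{The new argument}
Rather than making each step cheap, we make it very profitable. When $v$ is far
from $S$, a finite cluster of $v$ that touches $S$ is unlikely to do so only a few
times. Attaching such a vertex to infinity can therefore bring in a large expected
number of touches, at the price of a fixed factor in probability. An exponential
moment weighs this gain against the cost. Since only the \emph{expected} gain
matters, the vertices can be selected deterministically. The resulting proof has
no exploration and no seeds, and it takes place at a single value of the
parameter.

\paragraph{Borrowed ideas}
The quantities $\Phi$ and $\Psi$ below, and the use of midway points to produce
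touches, come from \cite{DERST26}. Taking a maximal family of vertices, each
connected to the earlier ones with a probability that is neither small nor large,
and gluing them by the Harris--FKG Inequality, is an idea of Easo, Severo and
Tassion \cite{EST25}, who used it to count cutsets. Lemma~\ref{lem:touch} is a
finite-energy estimate of the kind used in \cite{GM90}.
Lemma~\ref{lem:sprinkle} is an exponential-moment form of the cluster repulsion
inequality \cite[Proposition 2.1]{Hut23}, as it is applied in
\cite[Section 2]{DERST26}. The methods of Section~\ref{sec:geom} are classical.
Lemma~\ref{lem:local} averages over geodesics as in \cite{CSC93,LMS08}, and
Lemma~\ref{lem:phi} follows the usual covering proof of Gustin's boxing inequality
\cite{Gus60,KKST08}.

\subsection{Definitions and notation}

\paragraph{Graph notation}
We write $\Delta$ for the degree of $G$, $\dist$ and $\diam$ for distances and
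diameters in $G$, and $B_r(x)$ for the ball of radius $r$ around $x$. For
$W\subset V$, the set $\partial W$ consists of the edges with exactly one endpoint
in $W$, and $\partial^-W$ consists of the vertices of $W$ that belong to such an
edge. For a finite set $S\subset V$, let
\[
  \Phi(S)=\min\{|\partial W| : S\subset W\subset V,\ W\text{ finite}\}.
\]

\paragraph{Touches}
For $A\subset V$, a \emph{cluster in $A$} is a connected component of the graph
formed by $A$ and the open edges with both endpoints in $A$. For a finite set $S$,
let $\Psi(S)$ be the number of edges of $\partial S$, open or closed, that have an
endpoint in an infinite cluster in $V\setminus S$. This random variable depends
only on the edges with both endpoints outside $S$.

\paragraph{The Harris--FKG Inequality}
If $f,g:\{0,1\}^E\to\mathbb R$ are bounded, measurable and increasing, then
$\EE_p[fg]\ge\EE_p[f]\,\EE_p[g]$. See \cite{Har60} or
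\cite[Theorem 2.4]{Gri99}.

\paragraph{Monotone coupling}
Under $\mathbf P$, the edges carry independent labels, uniform in $[0,1]$. An edge
is \emph{$p$-open} if its label is at most $p$, and \emph{$p$-closed} otherwise.
The clusters formed by the $p$-open edges are called \emph{$p$-clusters}.

\subsection{Organisation of the paper}

Both theorems rest on the next proposition, which takes over the role of
\cite[Proposition 2.1]{DERST26}. It requires no assumption on the growth of $G$.

\begin{proposition}\label{prop:main}
Let $q\in(0,1)$ satisfy $\theta(q)>0$, and let $\lambda>0$. There is $c>0$ such
that, for every finite nonempty set $S\subset V$,
\[
  \EE_q\big[e^{\lambda\Psi(S)}\big]\ge e^{c\,\Phi(S)}.
\]
\end{proposition}

\paragraph{\it Section~\ref{sec:geom}: Geometric lemmas}
We bound $\Phi(S)$ from below in terms of the volume and the diameter of $S$.
Polynomial growth enters only through this section.

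\paragraph{\it Section~\ref{sec:touch}: Many touches via finite energy}
We show that, with probability bounded from below, the cluster in $V\setminus S$
of a vertex far from $S$ is infinite or touches $S$ many times.

\paragraph{\it Section~\ref{sec:main}: Proof of Proposition~\ref{prop:main}}
This section contains the new argument. It relies only on
Section~\ref{sec:touch}.

\paragraph{\it Section~\ref{sec:sharp}: Proof of sharpness}
A single sprinkling turns Proposition~\ref{prop:main} into an exponential tail for
$\Phi(C_o)$, from which the two theorems follow.

\section{Geometric lemmas}\label{sec:geom}

In this section, $G$ has polynomial growth with exponent $d\ge2$. We first show
that a set which splits a ball into two large parts has a large boundary near that
ball.

\begin{lemma}\label{lem:local}
For all $W\subset V$, $x\in V$ and integers $r\ge1$,
\[
  |B_r(x)\cap W|\cdot|B_r(x)\setminus W|
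  \le (2r+1)\,|B_{2r}|\cdot|\partial^-W\cap B_{2r}(x)|.
\]
\end{lemma}

\begin{proof}
Set $M=(2r+1)|B_{2r}|$. Let $\pi_{u,v}(z)$ be the proportion of the geodesics from
$u$ to $v$ that visit $z$, and let
\[
  F(u,z)=\sum_{v\in B_{2r}(u)}\pi_{u,v}(z).
\]
Then $\sum_zF(u,z)\le M$ for every $u$, and $F(u,z)=0$ if $\dist(u,z)>2r$. By
transitivity, $M'=\sum_uF(u,z)$ does not depend on $z$. Summing over $z\in B_n$
gives $M'|B_n|\le M|B_{n+2r}|$ for every $n$. Hence $M'\le M$, since otherwise the
balls would grow exponentially.

A geodesic from $u\in B_r(x)\cap W$ to $v\in B_r(x)\setminus W$ has length at most
$2r$, so it stays in $B_{2r}(x)$. It therefore visits
$Z=\partial^-W\cap B_{2r}(x)$, and $\sum_{z\in Z}\pi_{u,v}(z)\ge1$. Thus the
number of such pairs $(u,v)$ is at most $\sum_{z\in Z}\sum_uF(u,z)\le M|Z|$.
\end{proof}

\begin{lemma}\label{lem:phi}
There is $c>0$ such that every finite nonempty connected set $S\subset V$
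satisfies
\[
  \Phi(S)\ge c\,|S|^{\frac{d-1}{d}}
  \qquad\text{and}\qquad
  \Phi(S)\ge c\,\diam(S).
\]
\end{lemma}

\begin{proof}
Take a finite set $W\supset S$ with $|\partial W|=\Phi(S)$. For $x\in S$, let
$r=r(x)$ be the least integer $r\ge0$ such that $|B_r(x)\cap W|\le|B_r|/2$. It
exists because $W$ is finite, and $r\ge1$ because $x\in W$. We have
$|B_r(x)\setminus W|\ge|B_r|/2$ and, by minimality,
$|B_r(x)\cap W|\ge|B_{r-1}|/2$. Lemma~\ref{lem:local} and \eqref{eq:growth} give
\begin{equation}\label{eq:ball}
  |\partial^-W\cap B_{2r}(x)|
  \ge\frac{|B_{r-1}|\,|B_r|}{4(2r+1)|B_{2r}|}\ge c_1r^{d-1},
\end{equation}
where $c_1>0$ depends only on $G$.

Go through the balls $B_{2r(x)}(x)$, $x\in S$, from the largest to the smallest,
and keep a ball when it is disjoint from all those kept before. Call the kept
balls $B_{2r_i}(x_i)$. For each $x\in S$, the ball $B_{2r(x)}(x)$ meets a kept
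ball with $r_i\ge r(x)$, so the balls $B_{4r_i}(x_i)$ cover $S$. Since the kept
balls are disjoint, \eqref{eq:ball} yields
\begin{equation}\label{eq:boxing}
  c_1\sum_i r_i^{d-1}\le|\partial^-W|\le\Phi(S).
\end{equation}
The first bound follows from \eqref{eq:boxing} and
\[
  |S|\le\sum_i|B_{4r_i}|\le4^dC\sum_ir_i^d
  \le4^dC\Big(\sum_ir_i^{d-1}\Big)^{\frac d{d-1}}.
\]
For the second bound, let $y\in S$ be at distance $\diam(S)$ from some vertex of
$S$. As $S$ is connected, the function $\dist(y,\cdot)$ takes all the values
$0,\dots,\diam(S)$ on $S$. It takes at most $8r_i+1$ values on $B_{4r_i}(x_i)$.
Since $d\ge2$, we get $\diam(S)\le9\sum_ir_i^{d-1}$, and we conclude by
\eqref{eq:boxing}.
\end{proof}

\section{Many touches via finite energy}\label{sec:touch}

In this section and the next one, we fix $q\in(0,1)$ such that
$\theta:=\theta(q)>0$. Given a finite nonempty set $S$, we denote by $D_v$ the
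cluster in $V\setminus S$ of a vertex $v\notin S$. For $A\subset V\setminus S$, we
denote by $t(A)$ the number of edges of $G$ between $A$ and $S$.

\begin{lemma}\label{lem:touch}
For every integer $m\ge1$, there is an integer $R(m)\ge1$ such that, for every
finite nonempty set $S$ and every vertex $v$ with $\dist(v,S)\ge R(m)$,
\[
  \PP_q\big[\,|D_v|=\infty\ \text{ or }\ t(D_v)>m\,\big]\ge 2\theta/3.
\]
\end{lemma}

\begin{proof}
The events $\{R\le|C_o|<\infty\}$ decrease to the empty set as $R\to\infty$. We
can thus choose $R=R(m)\ge1$ such that
$\PP_q[R\le|C_o|<\infty]\le(1-q)^m\theta/3$. Assume that $\dist(v,S)\ge R$, and
consider the event
\[
  \mathcal F=\{|D_v|<\infty,\ 1\le t(D_v)\le m\}.
\]
On $\mathcal F$, the set $D_v$ contains a path from $v$ to a neighbour of $S$, so
$|D_v|\ge R$. Condition on the edges with both endpoints outside $S$; they
determine $D_v$. If $\mathcal F$ occurs, then with conditional probability at
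least $(1-q)^m$, all the edges between $D_v$ and $S$ are closed, in which case
$C_v=D_v$. Hence
\[
  (1-q)^m\,\PP_q[\mathcal F]\le\PP_q[R\le|C_v|<\infty],
\]
and $\PP_q[\mathcal F]\le\theta/3$ by transitivity. If $C_v$ is infinite, then
$D_v$ is infinite or $t(D_v)\ge1$. The event in the statement therefore contains
$\{|C_v|=\infty\}\setminus\mathcal F$, which has probability at least $2\theta/3$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:main}

Set $a=q\theta/3$, choose an integer $m\ge1$ so large that
\begin{equation}\label{eq:m}
  a\,e^{\lambda m\theta/6}\ge1,
\end{equation}
and let $R=R(m)$ be given by Lemma~\ref{lem:touch}. These constants depend only on
$G$, $q$ and $\lambda$.

Fix a finite nonempty set $S$. Let $K$ be the union of the infinite clusters in
$V\setminus S$, so that $\Psi(S)=t(K)$. For a deterministic finite set
$X\subset V\setminus S$, define
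\[
  K_X=K\cup\bigcup_{x\in X}D_x .
\]
The random sets $K$ and $K_X$ are increasing in the configuration, and they are
equal on the event $\{X\subset K\}$. Call $X$ \emph{good} if
\begin{equation}\label{eq:good}
  \PP_q[X\subset K]\ge a^{|X|}
  \qquad\text{and}\qquad
  \EE_q[t(K_X)]\ge\frac{m\theta}3\,|X|.
\end{equation}
The empty set is good, and good sets have bounded cardinality because
$t(K_X)\le|\partial S|$. From now on, $X$ is a good set of maximal cardinality,
and $\mu=\EE_q[t(K_X)]$.

\paragraph{Step 1: the gain exceeds the cost.}
By the Harris--FKG and Jensen inequalities, and then by \eqref{eq:good} and
\eqref{eq:m},
\begin{equation}\label{eq:gain}
\begin{split}
  \EE_q\big[e^{\lambda\Psi(S)}\big]
  &\ge\EE_q\big[\mathbf 1_{\{X\subset K\}}\,e^{\lambda t(K_X)}\big]
  \ge\PP_q[X\subset K]\,e^{\lambda\mu}\\
  &\ge\big(a\,e^{\lambda m\theta/6}\big)^{|X|}\,e^{\lambda\mu/2}
  \ge e^{\lambda\mu/2}.
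\end{split}
\end{equation}
It remains to bound $\mu$ from below by a constant multiple of $\Phi(S)$.

\paragraph{Step 2: maximality gives a cutset close to $S$.}
Define
\[
  h(v)=\PP_q[v\in K_X]
  \qquad\text{and}\qquad
  W=\{v\in V: h(v)<\theta/3\}.
\]
The set $W$ contains $S$, on which $h$ vanishes. It is also finite. Indeed,
$t(D_v)$ never exceeds $|\partial S|$, so Lemma~\ref{lem:touch} gives
$h(v)\ge\PP_q[|D_v|=\infty]\ge2\theta/3$ whenever
$\dist(v,S)\ge R(|\partial S|)$. Consequently $|\partial W|\ge\Phi(S)$. Moreover,
if $u,v\notin S$ are neighbours, then $v\in K_X$ as soon as $u\in K_X$ and the
edge $\{u,v\}$ is open. By the Harris--FKG Inequality,
\begin{equation}\label{eq:neighbours}
  h(v)\ge q\,h(u)\qquad\text{for all neighbours }u,v\in V\setminus S.
\end{equation}

We claim that
\begin{equation}\label{eq:close}
  \forall v\in\partial^-W\qquad \dist(v,S)<R.
\end{equation}
Suppose that some $v\in\partial^-W$ has $\dist(v,S)\ge R$. Then $v\notin S$ and
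$v$ has a neighbour outside $W$, so \eqref{eq:neighbours} gives
$a\le h(v)<\theta/3$. In particular $v\notin X$, since $h=1$ on $X$. We check that
$Y=X\cup\{v\}$ is good. First, by the Harris--FKG Inequality,
\[
  \PP_q[Y\subset K]=\PP_q[X\subset K,\ v\in K_X]\ge a^{|X|}h(v)\ge a^{|Y|}.
\]
Second, if $v\notin K_X$, then $D_v$ is finite and disjoint from $K_X$. Hence
$t(K_Y)=t(K_X)+t(D_v)\mathbf 1_{\{v\notin K_X\}}$ and, by Lemma~\ref{lem:touch},
\[
  \PP_q[v\notin K_X,\ t(D_v)>m]
  \ge\PP_q\big[\,|D_v|=\infty\text{ or }t(D_v)>m\,\big]-h(v)\ge\theta/3.
\]
It follows that $\EE_q[t(K_Y)]\ge\mu+m\theta/3\ge\frac{m\theta}3|Y|$. So $Y$ is
good, which contradicts the maximality of $X$ and proves \eqref{eq:close}.

\paragraph{Step 3: a cutset close to $S$ gives many touches.}
For $f\in\partial S$, let $f^+$ be the endpoint of $f$ outside $S$, so that
$\mu=\sum_{f\in\partial S}h(f^+)$. Take an edge of $\partial W$ and let $u$ be its
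endpoint outside $W$. Then $h(u)\ge\theta/3$, and $1\le\dist(u,S)\le R$ by
\eqref{eq:close}. Choose a shortest path from $u$ to $S$, and let
$f\in\partial S$ be its last edge. Applying \eqref{eq:neighbours} along the part
of this path from $u$ to $f^+$, which avoids $S$, we get $h(f^+)\ge q^R\theta/3$.
Since $u\in B_R(f^+)$, a given $f$ is obtained from at most $\Delta|B_R|$ edges of
$\partial W$. Therefore
\[
  \mu\ge\frac{q^R\theta}{3\Delta|B_R|}\,|\partial W|
  \ge\frac{q^R\theta}{3\Delta|B_R|}\,\Phi(S).
\]
Together with \eqref{eq:gain}, this proves the proposition with
$c=\lambda q^R\theta/(6\Delta|B_R|)$. \qed

\section{Proof of sharpness: a single sprinkling}\label{sec:sharp}

The last lemma says that a set which is easily touched at parameter $q$ is
unlikely to be a cluster at a larger parameter $p$.

\begin{lemma}\label{lem:sprinkle}
Let $0<q<p<1$ and $\lambda=\log\frac{1-q}{1-p}$. Then
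\[
  \sum_S\PP_p[C_o=S]\;\EE_q\big[e^{\lambda\Psi(S)}\big]\le1,
\]
where the sum runs over the finite sets $S\subset V$ containing $o$.
\end{lemma}

\begin{proof}
We use the monotone coupling. For a finite set $S\ni o$, let $I_S$ be the union of
the infinite $q$-clusters in $V\setminus S$, and let $\mathcal E_S$ be the event
that
\begin{enumerate}[label=(\roman*)]
  \item any two vertices of $S$ are joined by a $p$-open path inside $S$,
  \item the edges between $S$ and $I_S$ are $q$-closed,
  \item all the other edges of $\partial S$ are $p$-closed.
\end{enumerate}
Let $\rho_S$ be the probability of (i), so that
$\PP_p[C_o=S]=\rho_S(1-p)^{|\partial S|}$. Condition (i), the set $I_S$ and the
labels on $\partial S$ depend on three disjoint sets of edges. Hence
\[
  \mathbf P[\mathcal E_S]
  =\rho_S\,\EE_q\big[(1-q)^{\Psi(S)}(1-p)^{|\partial S|-\Psi(S)}\big]
  =\PP_p[C_o=S]\;\EE_q\big[e^{\lambda\Psi(S)}\big].
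\]
It now suffices to see that the events $\mathcal E_S$ are pairwise disjoint. Let
$I$ be the union of the infinite $q$-clusters of the whole graph. On
$\mathcal E_S$, every edge of $\partial S$ is $q$-closed, so $I=I_S$. By (i) and
(iii), $S$ is then the $p$-cluster of $o$ in $V\setminus I$. Thus the labels
determine $S$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:radius} and~\ref{thm:volume}]
If $p=1$, then $C_o$ is almost surely infinite and there is nothing to prove. Let
$p\in(p_c,1)$, pick $q\in(p_c,p)$ and set $\lambda=\log\frac{1-q}{1-p}>0$. By
Proposition~\ref{prop:main} and Lemma~\ref{lem:sprinkle}, there is $c>0$ such that
$\sum_S\PP_p[C_o=S]\,e^{c\Phi(S)}\le1$. By Markov's inequality,
\begin{equation}\label{eq:tail}
  \forall s\ge0\qquad\PP_p[\,|C_o|<\infty,\ \Phi(C_o)\ge s\,]\le e^{-cs}.
\end{equation}
Let $c'$ be the constant of Lemma~\ref{lem:phi}, and suppose that $C_o$ is finite.
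If $o\leftrightarrow\partial B_n$, then $\diam(C_o)\ge n$, so $\Phi(C_o)\ge c'n$.
If $|C_o|\ge n$, then $\Phi(C_o)\ge c'n^{(d-1)/d}$. The two theorems follow from
\eqref{eq:tail} with $s=c'n$ and $s=c'n^{(d-1)/d}$ respectively.
\end{proof}

\begin{remark}
The derivation of \eqref{eq:tail} does not use Section~\ref{sec:geom}. It
therefore also reproves, on every infinite transitive graph, the volume bound of
\cite[Theorem 1]{DERST26}: for $p>p_c$, the probability $\PP_p[n\le|C_o|<\infty]$
is exponentially small in $\min\{|\partial W|:n\le|W|<\infty\}$.
\end{remark}

\end{document}
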